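\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Hyp{\mathbb H^2}
\newcommand\orb{\mathcal O}
\newcommand\cent{\mathcal Z}
\DeclareMathOperator{\id}{Id}

\title[Self orbit equivalences without lozenges]{A note on self orbit equivalences of Anosov flows:\\ a proof without lozenges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthelm\'e and Gogolev that classifies the self orbit equivalences, homotopic to the identity, of a transitive Anosov flow on a $3$-manifold. For flows that are not $\R$-covered, the argument needs only the density of the weak leaves and the fact that a leaf separates the orbit plane. For $\R$-covered flows, it is enough to look at one deck transformation.
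\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the theorem below. Throughout, $M$ is a closed connected $3$-manifold, and orbit equivalences preserve the direction of the flow. An Anosov flow on $M$ is \emph{$\R$-covered} if its weak foliations, lifted to the universal cover $\wt M$, have leaf space $\R$. It is \emph{skew} if, in addition, it is not orbit equivalent to the suspension of an Anosov diffeomorphism.

\begin{theorem}[Barthelm\'e--Gogolev \cite{BG19}]\label{thm_main}
Let $h$ be a self orbit equivalence, homotopic to the identity, of a transitive Anosov flow $g^t$ on $M$.
\begin{enumerate}
\item\label{it_branching} When $g^t$ is not $\R$-covered, $h$ sends each orbit to itself.
\item\label{it_algebraic} The same holds when $g^t$ is orbit equivalent to a suspension, or to the geodesic flow of a hyperbolic surface or orbifold.
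\item\label{it_nonorientable} The same holds when $g^t$ is $\R$-covered and one of its weak foliations is not transversely orientable.
\item\label{it_skew} In every other case, the flow has a self orbit equivalence $\eta\neq\id$, homotopic to the identity and independent of $h$, such that $h\circ\eta^k$ sends each orbit to itself for some $k\in\Z$. Furthermore, one of the following holds:
\begin{enumerate}
\item $\eta$ has infinite order, and $k$ is unique;
\item $\eta$ has finite order $q$, the integer $k$ is unique modulo $q$, and $g^t$ is orbit equivalent to a $q$-fold cover of the geodesic flow of a hyperbolic surface or orbifold.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let $\orb$ be the space of orbits of the lifted flow $\wt g^t$ on $\wt M$. It is a plane with a stable and an unstable foliation, on which the deck group $G=\pi_1(M)$ acts. Let $\cent$ be the group of homeomorphisms of $\orb$ that preserve each foliation and commute with $G$. A suitable lift of $h$ induces an element of $\cent$, so the heart of Theorem~\ref{thm_main} is the following statement.

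\begin{theorem}\label{thm_centralizer}
For a transitive Anosov flow on $M$, the group $\cent$ is trivial unless the flow is skew and its weak foliations are transversely orientable. In that case $\cent$ is generated by the translation $\tau$ defined in \eqref{eq_strip} below.
\end{theorem}

Let us compare our proof with earlier ones. The proof in \cite{BG19} follows the action of $h$ on free homotopy classes of periodic orbits. It relies on Fenley's theorem that freely homotopic orbits are joined by chains of lozenges, on his structure theorem for non-separated leaves \cite{Fen98}, and on several results of Barthelm\'e and Fenley about such chains and classes \cite{BaFe17}. Item (\ref{it_branching}) can also be deduced from the density of periodic leaves that carry no corner of a lozenge \cite{BFrM25,BBM24}, which rests on the same theory.

The shortest route that we know of in the literature, and the closest to ours, combines two later papers. Barthelm\'e, Fenley, Frankel and Potrie \cite[Section 3.1]{BFFP} study a homeomorphism that is homotopic to the identity and preserves a taut foliation. They show that both sides of a leaf in $\wt M$ contain arbitrarily large balls. They deduce that the leaves fixed by the lift form a closed set, whose complementary components are intervals on which the lift is a translation. Applied to both weak foliations, this yields item (\ref{it_branching}). For skew flows, Barbot and Fenley \cite[Section 2.2]{BF22} determine the homeomorphisms of $\orb$ that commute with $G$. As in \cite{BG19}, they attach an integer to every periodic orbit and show that these integers agree.

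From \cite{BFFP} we keep the idea that a side of a leaf cannot be moved off itself. We obtain this from the connectedness of the plane, with no metric argument (Lemma~\ref{lem_halfplane}), and we apply it to a single pair of non-separated leaves (Lemma~\ref{lem_nonseparated}). There is then no need to describe the set of fixed leaves or to compare periodic orbits, because an element of $\cent$ that fixes one leaf of each foliation is trivial (Lemma~\ref{lem_two_leaves}). Lozenges and free homotopy classes do not appear, and the argument for item (\ref{it_branching}) does not involve periodic orbits.

\begin{rem}
Apart from basic properties of Anosov flows, we quote two classical theorems. The first is the description of the orbit space of an $\R$-covered flow (Theorem~\ref{thm_Rcovered}), which also underlies \cite{BG19} and \cite{BF22}. The second is the convergence group theorem (Theorem~\ref{thm_convergence}), which serves only to recognize the flow when $\eta$ has finite order; this use of it is standard, see for instance \cite{BF13}. We construct $\eta$ in Thurston's model of a skew flow on a space of triples \cite[Section 7]{Thu97}. The short proof of that model included here is due to Barthelm\'e, Fenley and Mann \cite[Section 2]{BFeM25}.
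\end{rem}

\section{Proof of Theorem \ref{thm_centralizer}}

We use the following standard facts about a transitive Anosov flow on $M$; see \cite{Bar95,Fen94} for the first and \cite{FH19} for the other two.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F_plane} The space $\orb$ is homeomorphic to $\R^2$. The weak foliations project to two transverse $G$-invariant foliations of $\orb$ by properly embedded lines. A stable leaf and an unstable leaf meet in at most one point.
\item\label{F_dense} The translates of any leaf under $G$, or under a finite index subgroup of $G$, are dense in $\orb$. (The weak leaves of a transitive Anosov flow are dense, and the flow remains transitive on finite connected covers.)
\item\label{F_periodic} There are $\gamma_0\in G$ and a fixed point $p_0\in\orb$ of $\gamma_0$ such that, under iteration, $\gamma_0$ attracts the whole unstable leaf of $p_0$ to $p_0$, and $\gamma_0^{-1}$ does the same on the stable leaf. (Take a lift of any periodic orbit.)
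\end{enumerate}

From now on, leaves are leaves in $\orb$ unless we say otherwise. The complement of a leaf has two components, its \emph{sides}, and a \emph{half-plane} is a side of some leaf. A \emph{rectangle} is an open box in which the two foliations are the horizontal and vertical ones. By \ref{F_plane}, a leaf crosses a rectangle at most once. Given one of the foliations, a set is \emph{saturated} if it is a union of its leaves. Two distinct leaves of that foliation are \emph{non-separated} if they do not have disjoint saturated open neighborhoods.

\begin{theorem}[Barbot \cite{Bar95}, Fenley \cite{Fen94}]\label{thm_Rcovered}
If one of the two foliations of $\orb$ has no non-separated leaves, then the flow is $\R$-covered. If the flow is orbit equivalent to a suspension, then every stable leaf meets every unstable leaf. If the flow is skew, then $\orb$ can be identified with the strip $\{(x,z)\in\R^2 : x<z<x+1\}$ in such a way that the stable leaves are the level sets of $x$ and the unstable leaves are those of $z$.
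\end{theorem}

For a skew flow we fix any such identification, and we set
\begin{equation}\label{eq_strip}
\tau(x,z)=(x+1,z+1).
\end{equation}

The next three lemmas use only \ref{F_plane} and \ref{F_dense}.

\begin{lemma}\label{lem_two_leaves}
If $f\in\cent$ fixes a stable leaf and an unstable leaf, then $f=\id$.
\end{lemma}

\begin{proof}
The map $f$ fixes all the $G$-translates of these two leaves. By \ref{F_dense}, every rectangle is crossed by a translate of each, and $f$ fixes their unique intersection point. So the fixed points of $f$ are dense.
\end{proof}

\begin{lemma}\label{lem_halfplane}
If $f\in\cent$ and $H$ is a half-plane, then $f(H)\cap H\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $L$ be the leaf bounding $H$. Transversely orient its foliation of the plane so that $H$ is the upper side of $L$, and let $G_0\subset G$ be the subgroup, of index at most $2$, that preserves this orientation. Fix $p\in H$, and let $U$ be the union of those half-planes $\gamma H$, $\gamma\in G_0$, that contain $p$.

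The set $U$ is open and nonempty. Suppose that it has a boundary point $p'$, and let $B$ be a rectangle around $p'$. Then $B$ meets one of the half-planes $\gamma H$ that make up $U$, while $p'\notin\gamma H$. So $\gamma L$ crosses $B$, through or above $p'$. By \ref{F_dense}, some leaf $\delta L$ with $\delta\in G_0$ crosses $B$ strictly below $p'$, hence also below $\gamma L$. Its upper side $\delta H$ contains both $p'$ and $\gamma H$. Thus $p,p'\in\delta H$ and $p'\in U$, a contradiction.

Therefore $U=\orb$, and some $\gamma H$ contains both $p$ and $f(p)$. Then $H$ contains both $\gamma^{-1}p$ and $f(\gamma^{-1}p)=\gamma^{-1}f(p)$.
\end{proof}

\begin{lemma}\label{lem_nonseparated}
If $f\in\cent$ and the leaves $L$ and $L'$ are non-separated, then $f(L)=L$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!15] (-5.2,0) rectangle (-1.6,3);
\fill[gray!15] (1.6,0) rectangle (4,3);
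\fill[gray!15] (-1.2,3) .. controls (-1.2,0) and (1.2,0) .. (1.2,3) -- cycle;
\draw[thick] (-1.6,0) node[below]{$L$} -- (-1.6,3);
\draw[thick] (1.6,0) node[below]{$L'$} -- (1.6,3);
\draw[thick] (-1.2,3) .. controls (-1.2,0) and (1.2,0) .. (1.2,3);
\draw[thick,dashed] (-4.8,3) .. controls (-4.8,1) and (-3.2,1) .. (-3.2,3);
\node at (-2.3,1.9) {$H$};
\node at (2.8,1.9) {$H'$};
\node at (0,1.9) {$H''$};
\node at (0,0.4) {$N$};
\node at (-4,1.1) {$f(N)$};
\end{tikzpicture}
\caption{If $f(N)\subset H$, then $f$ sends $H'$ or $H''$ into $H$.}
\label{fig_three}
\end{figure}

\begin{proof}
Let $H$ be the side of $L$ not containing $L'$, and $H'$ the side of $L'$ not containing $L$. Their closures are disjoint.

Suppose that $f(L)\subset H$. Then $f^{-1}(H)\smallsetminus\overline{H'}$ and $\orb\smallsetminus\overline H$ are saturated open neighborhoods of $L$ and $L'$, so they share a leaf $N$. This leaf misses $\overline H\cup\overline{H'}$, and $f(N)\subset H$. Being non-separated, $L$ and $L'$ lie on the same side of $N$, and that side contains $H$ and $H'$. Call the other side $H''$ (Figure~\ref{fig_three}). Since $\orb\smallsetminus H$ is connected and misses $f(N)$, one side of $f(N)$ lies in $H$. Hence $f(H')\subset H$ or $f(H'')\subset H$. But $H'$ and $H''$ are disjoint from $H$, so this contradicts Lemma~\ref{lem_halfplane}.

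Thus the leaf $f(L)$ misses $H$. The same argument for $f^{-1}$ shows that $L$ misses $f(H)$. The connected open sets $H$ and $f(H)$ intersect by Lemma~\ref{lem_halfplane}, and neither meets the boundary of the other. So they are equal, and $f(L)=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_centralizer}]
Let $f\in\cent$.

\smallskip
\emph{Case 1: the flow is not $\R$-covered.}
Both foliations have non-separated leaves, so $f=\id$ by Lemmas~\ref{lem_nonseparated} and~\ref{lem_two_leaves}.

\smallskip
\emph{Case 2: the flow is orbit equivalent to a suspension.}
The element $\gamma_0$ of \ref{F_periodic} fixes $p_0$ and $f(p_0)$. So it fixes the point where the stable leaf of $p_0$ meets the unstable leaf of $f(p_0)$. By \ref{F_periodic}, this point is $p_0$. Then $f(p_0)$ lies on the unstable leaf of $p_0$, and $f(p_0)=p_0$ by \ref{F_periodic} again. Lemma~\ref{lem_two_leaves} gives $f=\id$.

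\smallskip
\emph{Case 3: the flow is skew.}
Each $\gamma\in G$ acts on the strip by $(x,z)\mapsto(a(x),b(z))$, where $a$ and $b$ are homeomorphisms of $\R$, and $b$ maps the interval $(x,x+1)$ onto $(a(x),a(x)+1)$. Comparing endpoints leaves two possibilities:
\begin{itemize}
\item $a$ and $b$ are both decreasing;
\item $a=b$ is increasing and commutes with $x\mapsto x+1$.
\end{itemize}

If a weak foliation is not transversely orientable, then some $\gamma$ is of the first kind. It fixes exactly one stable leaf and exactly one unstable leaf. Since $f$ commutes with $\gamma$, it fixes these leaves too, and $f=\id$ by Lemma~\ref{lem_two_leaves}.

Otherwise, every $\gamma$ is of the second kind. So $G$ acts on $\R$ commuting with $x\mapsto x+1$, it acts diagonally on the strip, and $\tau\in\cent$. Write $p_0=(x_0,z_0)$. By \ref{F_periodic}, $\gamma_0$ attracts the interval $(z_0-1,z_0)$ to $x_0$, and likewise for all integer translates. So its attracting fixed points in $\R$ form the set $x_0+\Z$, and its repelling ones form the set $z_0+\Z$. The two coordinate maps of $f$ commute with $\gamma_0$, so $f(p_0)=(x_0+n,z_0+n')$ for some integers $n,n'$. As this point is in the strip, $n=n'$. Hence $\tau^{-n}f$ fixes $p_0$, and $f=\tau^n$ by Lemma~\ref{lem_two_leaves}.
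\end{proof}

\section{Proof of Theorem \ref{thm_main}}

The main task left is to realize $\tau$ by a homeomorphism of $M$. Set
\[
X=\{(x,y,z)\in\R^3 : x<y<z<x+1\},\qquad T(x,y,z)=(x+1,y+1,z+1).
\]
The projection $(x,y,z)\mapsto(x,z)$ maps $X$ onto the strip and carries $T$ to $\tau$. We orient its fibers in the direction of decreasing $y$.

The quotient $X/\langle T\rangle$ is the space of positively ordered triples of distinct points of the circle $\R/\Z\cong\partial\Hyp$. We identify it with $T^1\Hyp$ in the usual way: a triple $(x,y,z)$ gives the unit vector tangent to the geodesic from $z$ to $x$, at the foot of the perpendicular from $y$. This identification commutes with orientation preserving isometries, and it turns the oriented fibers into the orbits of the geodesic flow.

\begin{theorem}[Tukia \cite{Tuk88}, Gabai \cite{Gab92}, Casson--Jungreis \cite{CJ94}]\label{thm_convergence}
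A subgroup of $\mathrm{Homeo}^+(S^1)$ that acts properly discontinuously on the space of positively ordered triples is conjugate in $\mathrm{Homeo}^+(S^1)$ to a discrete subgroup of $\mathrm{PSL}(2,\R)$.
\end{theorem}

In the next two lemmas the flow is skew and its weak foliations are transversely orientable. As in Case~3, $G$ acts on $\R$. It therefore acts diagonally on $X$, commuting with $T$.

\begin{lemma}[\cite{Thu97,BFeM25}]\label{lem_model}
There is a $G$-equivariant homeomorphism $\wt M\to X$ that sends each oriented orbit $(x,z)\in\orb$ to the oriented fiber over $(x,z)$.
\end{lemma}

\begin{proof}
Give $M$ an adapted metric, so that for some $c>0$ and all $t\geq0$ the map $g^t$ expands strong unstable vectors by at least $e^{ct}$ \cite[Proposition 5.1.5]{FH19}. Let $m\in\wt M$ lie on the orbit $(x,z)$. The strong unstable leaf of $m$ in $\wt M$ projects homeomorphically onto the unstable leaf $(z-1,z)\times\{z\}$. For $y\in(x,z)$, let $\ell(m,y)$ be the length of its arc over $[x,y]\times\{z\}$. This length increases continuously and strictly from $0$ to $\infty$ with $y$. Put $\Phi(m)=(x,y,z)$, where $y$ is determined by $\ell(m,y)=1$.

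The map $\Phi$ is continuous and equivariant. For fixed $y$, the length $\ell(\wt g^t m,y)$ also increases continuously and strictly from $0$ to $\infty$ with $t\in\R$. So it equals $1$ at exactly one time, and that time decreases as $y$ increases. Thus $\Phi$ maps each oriented orbit bijectively onto its oriented fiber. By invariance of domain, $\Phi$ is a homeomorphism.
\end{proof}

We use this lemma to write $\wt M=X$. Then $T$ descends to a self orbit equivalence $\eta$ of the flow on $M=X/G$. As $X$ is convex, $M$ is aspherical. Since $\eta$ has a lift commuting with $G$, it is therefore homotopic to the identity.

\begin{lemma}\label{lem_powers}
If $\eta^i$ sends each orbit to itself, then $T^i\in G$, that is, $\eta^i=\id$.
\end{lemma}

\begin{proof}
By hypothesis, the countably many closed sets $\{x\in\R:\gamma x=x+i\}$, $\gamma\in G$, cover $\R$. Let $U_\gamma$ denote their interiors. The union of the $U_\gamma$ is nonempty by Baire's theorem, and it is $G$-invariant because $\delta U_\gamma=U_{\delta\gamma\delta^{-1}}$. By \ref{F_dense}, it is all of $\R$. Two deck transformations that agree on an interval of $\R$ agree at a point of $X$, and so are equal. Hence the $U_\gamma$ are pairwise disjoint. As $\R$ is connected, $U_\gamma=\R$ for some $\gamma$, and $\gamma=T^i$.
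\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lifting a homotopy from the identity to $h$ gives a lift of $h$ that commutes with $G$. An orbit equivalence preserves each weak foliation, so this lift induces an element $f\in\cent$. If $f$ is trivial, or more generally is induced by an element of $G$, then $h$ sends each orbit to itself. So Theorem~\ref{thm_centralizer} gives items (\ref{it_branching}) and (\ref{it_nonorientable}), and item (\ref{it_algebraic}) for suspensions.

For the rest of item (\ref{it_algebraic}), we may conjugate by an orbit equivalence and assume that $g^t$ is the geodesic flow. Then $M$ is covered by $T^1\Hyp=X/\langle T\rangle$. So $\wt M=X$, the orbit space is the strip, and $T\in G$. By Theorem~\ref{thm_centralizer}, $f$ is a power of $\tau$, so it is induced by an element of $G$.

In item (\ref{it_skew}), the flow is skew with transversely orientable weak foliations, and we take $\eta$ as above. By Theorem~\ref{thm_centralizer}, $f=\tau^{-k}$ for some $k$, so $h\circ\eta^k$ sends each orbit to itself. If $h\circ\eta^l$ does too, then so does $\eta^{l-k}$, and $\eta^{l-k}=\id$ by Lemma~\ref{lem_powers}. This proves both uniqueness statements.

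Suppose finally that $\eta$ has finite order $q\geq1$. Then $G$ has index $q$ in $\widehat G=\langle G,T\rangle$, so $\widehat G$ acts properly discontinuously and cocompactly on $X$. Hence the group $\Gamma=\widehat G/\langle T\rangle\subset\mathrm{Homeo}^+(\R/\Z)$ acts in the same way on $X/\langle T\rangle$. By Theorem~\ref{thm_convergence}, we can identify $\R/\Z$ with $\partial\Hyp$ so that $\Gamma$ is a cocompact Fuchsian group. Such a group acts freely on $T^1\Hyp$, so
\[
M=X/G\longrightarrow X/\widehat G=T^1(\Hyp/\Gamma)
\]
is a $q$-fold covering. It sends the oriented orbits of $g^t$ to those of the geodesic flow, so $g^t$ is orbit equivalent to a $q$-fold cover of that flow. The value $q=1$ would put us in item (\ref{it_algebraic}). Therefore $\eta\neq\id$, and the proof is complete.
\end{proof}

\end{document}
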